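\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\var}{\mathsf{var}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\utw}{\mathsf{utw}}
\newcommand{\bsep}{\mathsf{bsep}}
\newcommand{\fals}{\mathsf{fals}}
\newcommand{\vc}{\mathsf{vc}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\cM}{\mathsf{M}}
\newcommand{\cR}{\mathsf{R}}

\title{Model Counting When Every Wall Has a Killer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong backdoor set into bounded treewidth is a small set of variables that destroys all large walls in the incidence graph of a CNF formula. We show that polynomial-time model counting needs no bound on the number of such variables. It is enough that each wall, taken on its own, has a \emph{killer}: a variable that occurs at least four times with each sign in the clauses of the wall. For formulas of bounded clause length we prove the following.
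\begin{enumerate}
\item[(1)] For every fixed $r$, \#SAT is solvable in polynomial time on the formulas in which every subdivided $r$-wall has a killer.
\item[(2)] Walls without killers are the only obstruction to splitting a formula by small partial assignments, up to polynomial bounds.
\item[(3)] For a corresponding minor relation on formulas, \#SAT is polynomial on every minor-closed class that omits a planar monotone 2-CNF formula, and \#P-hard on all other minor-closed classes.
\item[(4)] The exponent in (1) must grow with $r$ unless FPT\,=\,W[1].
\end{enumerate}
With a larger constant in place of four, (1) extends to clauses of any length if the incidence graph has bounded degeneracy. This covers all formulas of bounded backdoor size or backdoor depth into bounded treewidth.

The proof associates a graph of small treewidth with each truth assignment. These exponentially many graphs need not have a common tree decomposition. We sum over all of them at once, using canonical separators that can be recognized from a bounded amount of information.
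\end{abstract}

\section{Introduction}

\paragraph{Background.}
Two kinds of structure are known to make the satisfiability problem SAT and the model counting problem \#SAT tractable. One is a tree decomposition of small width of the incidence graph~\cite{FMR08,SS10}. The other is a \emph{strong backdoor set}~\cite{WGS03}, a small set of variables all of whose assignments leave an easy formula.

Gaspers and Szeider~\cite{GS13} combined the two. They count models in cubic time whenever a bounded number of variables form a strong backdoor set into bounded treewidth. Their argument is about \emph{walls}, the subcubic grids that every graph of large treewidth contains as subdivisions. A variable that occurs with both signs in the clauses of a wall kills that wall, because each of its values satisfies one of those clauses. A backdoor set has to kill all large walls with few variables, and this is what allows an algorithm to find it.

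Their paper ends by asking how far the class of tractable instances can be enlarged. Later work allows more variables, provided that they are arranged in a shallow tree~\cite{MSV21,DOS24} or a tree-like structure~\cite{GRS17}. In each case one first finds the arrangement and then follows it. It is natural to ask whether any arrangement is needed. Suppose only that every large wall is killed by some variable. Is \#SAT then tractable?

\paragraph{Contribution.}
We show that it is, for sparse formulas and a slightly stronger notion of killing.

\begin{definition}
A variable is \emph{$\rho$-unate} in a CNF formula if one of its two literals occurs in at most $\rho$ clauses. A formula is $\rho$-unate if all its variables are. We write $\utw_\rho(F)$ for the largest incidence treewidth of a $\rho$-unate subset of the clauses of $F$, and $\utw=\utw_3$.
\end{definition}

A \emph{killer} of a wall is a variable that occurs at least four times with each sign in its clauses. So a wall has no killer exactly if its clauses form a $3$-unate formula. By the grid theorem, $\utw(F)$ is polynomially related to the size of the largest subdivided wall without a killer.

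\begin{theorem}\label{thm:count}
Fix $d\ge1$. There is an algorithm that, given $t\ge2$ and a CNF formula $F$ of size $n$, runs in time $f(t)\cdot n^{t^{O(1)}}$ and either counts the models of $F$ or correctly reports that $\utw_\rho(F)>t$, in each of the following cases:
\begin{enumerate}
\item[(a)] all clauses of $F$ have at most $d$ literals, and $\rho=3$;
\item[(b)] the incidence graph of $F$ is $d$-degenerate, and $\rho=d+3$.
\end{enumerate}
\end{theorem}

The function $f$ and the constants hidden in $O(\cdot)$ may depend on $d$. The algorithm computes, for every $i$, the number of assignments that falsify exactly $i$ clauses. It therefore solves MaxSAT as well.

Consider the example from~\cite{GS13}: a grid of variables with one clause for each grid edge, and an extra variable $x$ that is positive in the horizontal clauses and negative in the vertical ones. A $3$-unate subformula has at most three horizontal or at most three vertical clauses. Removing them and $x$ leaves a forest, so $\utw\le5$. The bound persists if many such grids, each with its own $x$, are joined in a chain at their corners. Backdoor size and backdoor depth then become unbounded. In the other direction, Proposition~\ref{prop:depth} shows that case~(b) covers every class of bounded backdoor size or depth into bounded treewidth.

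The value $\rho=0$ would not suffice. If each variable occurs once with each sign, then the incidence graph is $2$-degenerate and $\utw_0\le1$, but counting models is \#P-complete~\cite{BD97}.

Our second result explains the hypothesis. The \emph{backdoor separation number} $\bsep(F)$ is the least $k$ with the following property. For every assignment $\alpha$ and every $W\subseteq\var(F)$ there is a set $B$ of at most $k$ variables such that each component of $F[\alpha|_B]$ contains at most half of $W$. The set $B$ may depend on all of $\alpha$, so this is a very permissive way of combining instantiation with decomposition. It has an excluded-wall theorem.

\begin{theorem}\label{thm:wall}
For formulas with at most $d$ literals per clause, $\utw(F)=O(\bsep(F))$ and $\bsep(F)\le(\utw(F)+2)^{O(1)}$.
\end{theorem}

The parameter is monotone under the following operations. They allow minor operations wherever they do not touch a variable that could be a killer.
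\begin{enumerate}
\item[(M1)] Delete a clause.
\item[(M2)] Delete or negate one occurrence of a $3$-unate variable.
\item[(M3)] Delete a clause whose variables are all $3$-unate and identify these variables. In a clause that contains several of them, keep one occurrence.
\end{enumerate}
A class of formulas is \emph{minor-closed} if it is closed under (M1)--(M3), renaming variables, and exchanging the two literals of a variable. For a graph $J$, let $\vc(J)$ be the formula with one clause $x\vee y$ for each edge $xy$.

\begin{theorem}\label{thm:dich}
Let $\mathcal C$ be a minor-closed class of formulas of bounded clause length. If $\vc(J)\notin\mathcal C$ for some planar graph $J$, then \#SAT is solvable in polynomial time on $\mathcal C$. Otherwise it is \#P-hard on $\mathcal C$.
\end{theorem}

This has the form of the classical dichotomy for minor-closed graph classes~\cite{MM03}. Here, however, the tractable classes can have unbounded treewidth, as the grids above show.

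The running time in Theorem~\ref{thm:count} is not fixed-parameter, and on formulas with a small backdoor set the algorithm of~\cite{GS13} is faster. For the larger class this cannot be avoided.

\begin{theorem}\label{thm:hard}
SAT for 3-CNF formulas is W[1]-hard parameterized by $\utw$.
\end{theorem}

Thus, unless FPT\,=\,W[1], no parameter for which SAT is fixed-parameter tractable is bounded by a computable function of $\utw$.

Theorem~\ref{thm:count} is proved in two steps. First we order the variables so that each has few earlier neighbors. Given an assignment $\alpha$, we contract each satisfied clause into the first variable that satisfies it, and we show that the resulting graph $G_\alpha$ has small treewidth. Second, we sum over all $\alpha$, although their graphs differ. One assignment can have many good separators, and adding up their contributions would count it many times. We therefore single out a canonical separator, and we let the dynamic program carry the connectivity information that identifies it.

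\paragraph{Related work.}
The closest work is~\cite{GS13}, from which we take the idea of killing walls. Fomin et al.~\cite{FLMRS15} gave single-exponential algorithms for small backdoors into bounded treewidth when the clause length is bounded. Bilyk et al.~\cite{BMSS26} recently settled the complexity of finding a smallest strong backdoor set, and Dreier et al.~\cite{DGGSW26} extended the detection of weak backdoor sets to certain dense formulas. Backdoor depth is due to M\"ahlmann et al.~\cite{MSV21} and was developed by Dreier et al.~\cite{DOS24}. Letting the instantiated variables depend on the whole assignment, as in $\bsep$, is the idea of backdoor DNFs~\cite{OSS24}. Graphs that depend on an assignment appear in the study of context-specific independence~\cite{BFGK96}. The algorithms for bounded clique-width and ps-width~\cite{SS13,STV15} handle dense formulas that we do not cover, but these widths are unbounded on the grids above.

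Several of our tools have earlier sources. Sparsifying a graph by contracting one family of disjoint pieces at a time comes from Korhonen~\cite{K23} and, for stars, from Bonnet et al.~\cite{BHKM23}. Our recursion follows Robertson and Seymour's approximation of treewidth (see~\cite[Chapter~7]{CFK15}), with subproblems enumerated as in~\cite{ACP87}. Extremal minimum separators have been used to make decompositions canonical in graph isomorphism~\cite{LPPS17}. Inclusion--exclusion over falsified clauses goes back to Iwama~\cite{I89}.

\section{Preliminaries}

\paragraph{Graphs.}
A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Such an order can be found greedily. A graph of treewidth at most $k$ on $N$ vertices has at most $kN$ edges. A set $S$ is a \emph{balanced separator} for a vertex set $W$ of $G$ if each component of $G-S$ contains at most $|W|/2$ vertices of $W$. We use two known facts.
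\begin{enumerate}
\item[(G1)] There is an increasing polynomial $g$ such that every graph of treewidth at least $g(r)$ contains a subdivided wall of treewidth at least $r$~\cite{CC16}. Such a subgraph has maximum degree at most three. Every planar graph is a minor of a sufficiently large wall.
\item[(G2)] If $\tw(G)\le k$, then every $W$ has a balanced separator $S$ with $|S|\le k+1$. The components of $G-S$ can be arranged in two groups, each with at most $2|W|/3$ vertices of $W$. Conversely, if every $W$ has a balanced separator of size at most $k$, then $\tw(G)=O(k)$. See~\cite[Chapter~7]{CFK15}.
\end{enumerate}

\paragraph{CNF formulas.}
A formula $F$ is a family of clauses, none of which contains a variable with both signs. Clauses keep their identity, so two of them may have the same literals. A \emph{subformula} is a subfamily. The \emph{incidence graph} $\inc(F)$ joins each clause to its variables, and we write $\tw(F)$ for its treewidth. Components of $F$ are components of $\inc(F)$. For a partial assignment $\tau$, the formula $F[\tau]$ results from deleting satisfied clauses and false literals. For a total assignment $\alpha$, $\fals(\alpha)$ is the number of clauses that it falsifies.

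\paragraph{Backdoors.}
The \emph{backdoor depth} of $F$ into treewidth $t$ is $0$ if $\tw(F)\le t$. Otherwise it is the maximum over the components if $F$ is disconnected. If $F$ is connected, it is one plus the minimum, over all variables $x$, of the larger of the depths of $F[x=0]$ and $F[x=1]$. It is at most the size of any strong backdoor set into treewidth $t$.

\begin{proposition}\label{prop:depth}
If $F$ has backdoor depth at most $h$ into treewidth $t$, then $\inc(F)$ is $2^{h+1}(t+1)$-degenerate and $\utw_\rho(F)\le t+(\rho+1)h$ for all $\rho$.
\end{proposition}

\begin{proof}
We use induction on $h$. In place of degeneracy we prove that every subgraph on $N$ vertices has at most $(2^h(t+1)-1)N$ edges. Both statements are clear for $h=0$, and it suffices to prove them for connected $F$. Let $x$ attain the minimum in the definition. Every edge not incident with $x$ survives in $F[x=0]$ or in $F[x=1]$, which gives the bound on edges. In a $\rho$-unate subformula, one value of $x$ satisfies at most $\rho$ clauses. Assigning it leaves a $\rho$-unate formula and deletes, apart from variables that become isolated, at most $\rho+1$ vertices. This gives the bound on treewidth.
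\end{proof}

\paragraph{Markings.}
The two cases of Theorem~\ref{thm:count} can be treated together. A \emph{marking} of $F$ selects at most $d$ literals in each clause. A subformula is \emph{thin} if every variable has a literal that is marked in at most three of its clauses. The \emph{marked graph} has vertex set $\var(F)$, and two variables are adjacent if both are marked in a common clause.

Fix an order of the variables and let $\alpha$ be an assignment. If a clause has a marked literal that is true under $\alpha$, its \emph{head} is the earliest variable of such a literal. The graph $G_\alpha$ is obtained from $\inc(F)$ by contracting every clause that has a head into that head. Its vertices are the variables and the clauses without a head.

\section{The algorithm}

The algorithm rests on two lemmas, which are proved in Subsections~\ref{sec:graphs} and~\ref{sec:sum}. An order of the variables is \emph{$u$-sparse} if each variable has at most $u$ earlier neighbors in the marked graph.

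\begin{lemma}\label{lem:graphs}
Let $F$ be a marked formula all of whose thin subformulas have treewidth at most $t$, where $t\ge2$. Then $F$ has a $u$-sparse order for $u=2^{d+1}d(t+1)$. For every such order and every assignment $\alpha$ we have $\tw(G_\alpha)\le t^{O(1)}$.
\end{lemma}

\begin{lemma}\label{lem:sum}
Given a marked formula $F$ of size $n$, a $u$-sparse order with $u\ge d$, and $k\ge1$, one can in time $f(u,k)\cdot n^{O(uk)}$ either compute the polynomial $\sum_\alpha(1+\lambda)^{\fals(\alpha)}$ or conclude that $\tw(G_\alpha)>k$ for some $\alpha$.
\end{lemma}

We first derive Theorems~\ref{thm:count}--\ref{thm:dich}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
In case (a), mark all literals. In case (b), take a degeneracy order of $\inc(F)$ and mark a literal in a clause if its variable precedes the clause. Each clause then has at most $d$ marked literals, and each variable has at most $d$ unmarked occurrences. In both cases every thin subformula is $\rho$-unate.

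Compute a $u$-sparse order and apply Lemma~\ref{lem:sum}, with $u$ and the treewidth bound $k$ taken from Lemma~\ref{lem:graphs}. If either step fails, then $\utw_\rho(F)>t$. Otherwise the coefficient of $(1+\lambda)^i$ is the number of assignments that falsify exactly $i$ clauses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Let $F'$ be a $3$-unate subformula. Choose $\alpha$ so that each variable satisfies at most three clauses of $F'$. For $W\subseteq\var(F')$, let $B$ be as in the definition of $\bsep(F)$. Add to $B$ the variables of the at most $3|B|$ clauses of $F'$ that $\alpha|_B$ satisfies. The result is a balanced separator for $W$ in the primal graph of $F'$, where variables are adjacent if they share a clause. By (G2), that graph has treewidth $O(d\cdot\bsep(F))$, and $\tw(F')$ exceeds this by at most one.

Conversely, mark all literals and apply Lemma~\ref{lem:graphs} with $t=\utw(F)+2$. Given $\alpha$ and $W$, take a balanced separator $S$ for $W$ in $G_\alpha$ of size $t^{O(1)}$. Let $B$ consist of the variables in $S$ and the variables of the clauses in $S$. In $F[\alpha|_B]$, every clause that lies in $S$ or has its head in $S$ is deleted or empty. So variables connected in $F[\alpha|_B]$ are connected in $G_\alpha-S$.
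\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
If $\vc(J)\in\mathcal C$ for all planar $J$, then \#SAT on $\mathcal C$ includes counting the vertex covers of planar graphs, which is \#P-hard~\cite{V01}. By Theorem~\ref{thm:count}, it remains to show that unbounded $\utw$ on $\mathcal C$ implies $\vc(J)\in\mathcal C$ for every planar $J$. We may assume that $J$ has no isolated vertices.

By (M1), $\mathcal C$ contains $3$-unate formulas of arbitrarily large treewidth. Negating the occurrences of the rarer literal of each variable, and exchanging literals if needed, makes them monotone. By (G1), one of these formulas has as a minor the graph obtained by subdividing each edge of $J$ twice.

Its incidence graph therefore contains disjoint trees $T_v$, $v\in V(J)$, joined along the edges of $J$ by internally disjoint paths. Each path has at least two interior vertices, so one of them is a clause. Choose one such clause on each path, and add the rest of the path to the trees at its ends. Use (M1) and (M2) to delete everything except the trees, the chosen clauses and their two path edges. Applying (M3) to all clauses inside the trees yields $\vc(J)$.
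\end{proof}

The operations do not increase $\utw$, so a bound on $\utw$ defines a minor-closed class. Indeed, consider a $3$-unate subformula of the new formula. The corresponding clauses of the old formula, together with the deleted clause in case (M3), are $3$-unate. Their incidence graph contains the new one as a minor.

\subsection{Every assignment has a graph of small treewidth}\label{sec:graphs}

Here we prove Lemma~\ref{lem:graphs}. We begin with the order.

Choose $\alpha$ uniformly at random, and let $F'$ consist of the clauses all of whose marked literals are false. This subformula is thin, so $\tw(F')\le t$. Replacing each clause in a tree decomposition by its marked variables shows that the marked graph of $F'$ has treewidth less than $d(t+1)$. Hence it has at most $d(t+1)|U|$ edges inside any set $U$ of variables.

Each edge of the marked graph of $F$ belongs to that of $F'$ with probability at least $2^{-d}$. So the marked graph of $F$ has at most $2^dd(t+1)|U|$ edges inside $U$. It is therefore $u$-degenerate, as required.

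To bound the treewidth we need two claims. A \emph{star} consists of a variable and some clauses that contain it.

\begin{claim}\label{cl:star}
Let $H$ be obtained from the incidence graph of a formula $F'$ by contracting each member of a family of vertex-disjoint stars. Then $F'$ has a subformula $F''$ that contains at most three clauses of each star and satisfies $\tw(H)<g(\tw(F'')+1)$.
\end{claim}

\begin{proof}
If $\tw(H)<g(1)$, take $F''$ empty. Otherwise let $r$ be maximal with $g(r)\le\tw(H)$. By (G1), $H$ has a subgraph $J$ of maximum degree at most three and treewidth at least $r$, without isolated vertices.

For each edge of $J$ choose an edge of $\inc(F')$ that gives rise to it. Let $F''$ consist of the clause ends of the chosen edges. At most three chosen edges have an end in any one star, so $F''$ has at most three clauses of that star. The variable of a star is adjacent to all its clauses, so $J$ is a minor of $\inc(F'')$. Thus $\tw(F'')\ge r$.
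\end{proof}

\begin{claim}\label{cl:rho}
Let $F'$ be a subformula of $F$ and $\alpha$ an assignment. Suppose that each true literal is marked in at most $\rho$ clauses of $F'$, where $\rho\ge1$. Then $\tw(F')\le(\rho t)^{O(1)}$.
\end{claim}

\begin{proof}
We apply Claim~\ref{cl:star} repeatedly, each time passing to the subformula that it provides. Number the marked literals of each clause from $1$ to at most $d$. In round $i\le d$, the star of $x$ contains the clauses whose $i$th marked literal is the true literal of $x$. These stars are disjoint. After $d$ rounds, each true literal is marked in at most $3d$ clauses.

Now let the star of $x$ contain all remaining clauses in which its true literal is marked. Each of these stars meets at most $3d(d-1)$ others. So they can be divided into $3d^2$ families of disjoint stars. We use one round for each family. The final subformula is thin and has treewidth at most $t$.

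Every star used has at most $\rho$ clauses. Undoing the contractions thus multiplies the bag sizes of a tree decomposition by at most $\rho+1$. If a round ends with treewidth $s$, it began with treewidth less than $(\rho+1)g(s+1)$. The number of rounds depends only on $d$, and the claim follows.
\end{proof}

Fix a $u$-sparse order and an assignment $\alpha$. The graph $G_\alpha$ arises by contracting disjoint stars, each consisting of a variable and the clauses that it heads. Claim~\ref{cl:star} gives a subformula $F''$ in which every variable heads at most three clauses, with $\tw(G_\alpha)<g(\tw(F'')+1)$.

Suppose that the true literal of $x$ is marked in a clause. The head of that clause is $x$ or one of the at most $u$ earlier neighbors of $x$. So this literal is marked in at most $3(u+1)$ clauses of $F''$. Claim~\ref{cl:rho} gives $\tw(F'')\le t^{O(1)}$, and Lemma~\ref{lem:graphs} follows.

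\subsection{Summing over all assignments}\label{sec:sum}

Here we prove Lemma~\ref{lem:sum}. Until the last paragraph we assume that $\tw(G_\alpha)\le k$ for all $\alpha$. Put
\[
w=3(u+2)(k+2).
\]

Give every vertex of $\inc(F)$, variable or clause, a value in $\{0,1\}$. An edge $xc$ is \emph{violated} if the clause $c$ has value $1$ and the value of $x$ satisfies $c$. If no edge is violated, the clauses of value $1$ form a subset of the falsified clauses. Hence $\sum_\alpha(1+\lambda)^{\fals(\alpha)}$ is the sum of $\lambda^j$ over all valuations without a violated edge, where $j$ is the number of clauses of value $1$. We compute this sum.

\paragraph{States.}
For a set $X$ of vertices, let $X^+$ consist of $X$, the earlier neighbors in the marked graph of the variables in $X$, and the marked variables of the clauses in $X$. Then $|X^+|\le(u+1)|X|$. Let $\widehat X$ consist of $X$ and the clauses whose head lies in $X$.

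The values on $X^+$ determine whether a clause of $X$ has a head. They also determine $\widehat X$ and the heads of its clauses. If no clause of $X$ has a head, the components of $\inc(F)-\widehat X$ contract to the components of $G_\alpha-X$.

A \emph{state} is a tuple $(X,P,\eta,C)$ such that
\begin{itemize}
\item $X$ is a set of vertices, $P$ is a set of variables, and $|X|+|P|\le w$;
\item $\eta$ assigns values to $X^+\cup P$, and no clause of $X$ has a head under $\eta$;
\item $C$ is the vertex set of a component of $\inc(F)-\widehat X$, and $X^+\cap C\subseteq P\subseteq C$.
\end{itemize}
There are at most $f(u,k)\cdot n^{O(w)}$ states. The set $P$ records the variables of $C$ whose values are already fixed. The vertices of $T=X\cup P$ are the \emph{terminals}.

A \emph{filling} of the state assigns values to $C$ and agrees with $\eta$ on $P$. Its \emph{weight} is $0$ if some edge with one end in $C$ and the other in $C\cup X$ is violated. Otherwise its weight is $\lambda^j$, where $j$ is the number of clauses of value $1$ in $C$.

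Extend the filling and $\eta$ by zeros to all vertices, and let $\alpha$ be the resulting assignment. The \emph{graph} $H$ of the filling consists of $X$, the vertices of $G_\alpha$ that lie in $C$, and the edges of $G_\alpha$ with an end in $C$. We have $\tw(H)\le k$.

Any other extension would give the same $H$. Indeed, the variables of a clause in $C$ lie in $C\cup X$. A clause outside $C$ with a variable in $C$ lies in $\widehat X$, where the heads are determined by $\eta$.

\paragraph{Canonical separators.}
A \emph{coloring} of $H$ gives each vertex a color $\cL$, $\cM$ or $\cR$, so that no edge joins $\cL$ to $\cR$. Its \emph{cost} is the number of vertices colored $\cM$. It \emph{respects} a partition $(T_1,T_2)$ of $T$ if no vertex of $T_1$ is colored $\cR$ and no vertex of $T_2$ is colored $\cL$.

The partition is \emph{admissible} if $|T_1|,|T_2|\le 2w/3+k+1$ and some coloring of cost at most $k+1$ respects it. By (G2), an admissible partition exists. Take the first one in a fixed order of the partitions of $T$. Call a coloring \emph{optimal} if it respects this partition at minimum cost.

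\begin{claim}\label{cl:canon}
There is exactly one set $S_0$ that is the $\cM$-class of an optimal coloring and has no vertex colored $\cR$ in any optimal coloring.
\end{claim}

\begin{proof}
Order the colors by $\cL<\cM<\cR$. The pointwise minimum and maximum of two optimal colorings are colorings that respect the partition. Their costs have the same sum as the two original costs, so both are optimal. Hence the pointwise maximum $\gamma$ of all optimal colorings is optimal, and its $\cM$-class has the stated property. Any set with this property is contained in the $\cM$-class of $\gamma$ and has the same size.
\end{proof}

We call $S_0$ the \emph{canonical separator} of the filling.

The \emph{profile} of a graph on a vertex set $Q$ is a function on $\{\cL,\cM,\cR\}^Q$. For each way of coloring $Q$, it gives the least number of vertices outside $Q$ that are colored $\cM$ in an extension to a coloring of the graph. The value is $\infty$ if there is no extension or if this number exceeds $k+1$. The definitions give three properties.
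\begin{enumerate}
\item[(P1)] If two graphs share only vertices of $Q$, then the profile of their union on $Q$ is the sum of their profiles, with values above $k+1$ replaced by $\infty$.
\item[(P2)] The profile on $Q$ determines the profile on every subset of $Q$.
\item[(P3)] If $T\cup S_0\subseteq Q$, then the profile of $H$ on $Q$ determines whether $S_0$ is the canonical separator.
\end{enumerate}
For (P3), observe that the profile gives the least cost, up to $k+1$, of a coloring with any prescribed colors on $Q$. It thus determines the admissible partitions, the optimal cost, and both conditions of Claim~\ref{cl:canon}.

For each state and each profile $\kappa$ on its terminals, we compute the total weight of the fillings whose graph has profile $\kappa$. We process the states in order of increasing $|C|$. If $C$ contains no variable, it is a single clause, and there are two fillings to inspect. Otherwise let $v$ be the first variable of $C$.

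\paragraph{Splitting a state.}
Consider a filling with canonical separator $S_0$. Put $S=S_0\cup\{v\}$ and $Y=X\cup S$. Let $\eta'$ be the restriction to $Y^+\cup P$ of the filling, extended by $\eta$ and zeros as above. The set $C$ is partitioned into
\begin{itemize}
\item the set $S\cap C$,
\item the set $A$ of clauses of $C$ whose head lies in $S$, and
\item components $C_1,\dots,C_m$ of $\inc(F)-\widehat Y$.
\end{itemize}
Let $X_i$ be the set of vertices of $Y$ that are adjacent to $C_i$ in $G_\alpha$. Let $P_i=(Y^+\cup P)\cap C_i$, and let $\eta_i$ be the restriction of $\eta'$ to $X_i^+\cup P_i$. All these objects are determined by the state, $S_0$ and $\eta'$.

\begin{claim}\label{cl:child}
Each $(X_i,P_i,\eta_i,C_i)$ is a state, and $|C_i|<|C|$.
\end{claim}

\begin{proof}
All neighbors of $C_i$ in $\inc(F)$ lie in $\widehat{X_i}$, so $C_i$ is a component of $\inc(F)-\widehat{X_i}$. The clauses of $Y$ are vertices of $G_\alpha$ and have no head. We have $X_i^+\cap C_i\subseteq P_i$ by definition, and $v\in C\setminus C_i$.

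It remains to count the terminals. Take an optimal coloring with $\cM$-class $S_0$. The set $C_i$ contracts to a connected subgraph of $H-S$. So this subgraph and its neighbors in $X_i\setminus S$ all have color $\cL$, or all have color $\cR$. Since $X^+\cap C\subseteq P$, we have $P_i\subseteq P\cup S^+$. Hence $(X_i\cup P_i)\setminus S^+$ consists of terminals of one color, and it is contained in $T_1$ or in $T_2$. Therefore
\[
|X_i|+|P_i|\le \tfrac23w+(k+1)+(u+1)(k+2)\le w.\qedhere
\]
\end{proof}

\paragraph{The recurrence.}
We enumerate all \emph{guesses} $(S_0,\eta')$. Here $S_0\subseteq X\cup C$ has at most $k+1$ vertices. The valuation $\eta'$ of $Y^+\cup P$ extends $\eta$, is zero outside $C\cup X^+$, and gives no clause of $S_0$ a head. A guess is discarded if one of the tuples $(X_i,P_i,\eta_i,C_i)$ is not a state. By Claim~\ref{cl:child}, such a guess is correct for no filling.

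Fix a guess. A filling of nonzero weight that agrees with $\eta'$ gives value $0$ to every clause of $A$, since each of them is satisfied by its head. The fillings that agree with $\eta'$ and vanish on $A$ correspond bijectively to the tuples of fillings of the $m$ smaller states. Edges at clauses of value $0$ are never violated. So the weight of such a filling is the product of the $m$ weights and one further factor. This factor accounts for the clauses of $S\cap C$ and for the edges inside $Y$ with an end in $C$, and it is determined by the guess.

Similarly, $H$ is the union of the graphs of the $m$ fillings and of $H[Y]$. The graph $H[Y]$ is determined by the guess, and these graphs share only vertices of $Y$. Let $Q=Y\cup P_1\cup\dots\cup P_m$. Then $T\cup S_0\subseteq Q$ and $|Q|\le2w$. Regard the profile of the $i$th filling as a profile on $Q$ that depends only on the colors of $X_i\cup P_i$.

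Start from the profile of $H[Y]$ and combine the tables of the $m$ smaller states one at a time, using (P1). This gives the total weight for each profile of $H$ on $Q$. By (P3) we can keep just those profiles for which $S_0$ is canonical. By (P2) we can then pass to profiles on $T$. Finally we add the results over all guesses. Each filling has exactly one correct guess, so its weight is counted exactly once.

Each component $C$ of $\inc(F)$ gives a state with $X=P=\emptyset$. The product of the total weights of these states is the required polynomial. There are at most $(k+3)^{3^{2w}}$ profiles on $Q$, and $f(u,k)\cdot n^{O(k)}$ guesses per state. All coefficients have $O(n)$ bits. The running time is thus $f(u,k)\cdot n^{O(w)}$.

\paragraph{Detecting failure.}
Now drop the assumption on the graphs $G_\alpha$. The recurrence then omits a valuation if, at some stage of its decomposition, no admissible partition exists. All other valuations are still counted once. The graphs $H$ and the canonical separators depend only on the values of the variables. The output is therefore $\sum_{\alpha\in\mathcal A}(1+\lambda)^{\fals(\alpha)}$ for some set $\mathcal A$ of assignments.

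Its value at $\lambda=0$ is $|\mathcal A|$. If this equals $2^{|\var(F)|}$, the output is correct. Otherwise some $G_\alpha$ has treewidth greater than $k$. Lemma~\ref{lem:sum} follows.

\section{The lower bound}

We prove Theorem~\ref{thm:hard} by a reduction from \textsc{Clique}, which is W[1]-hard~\cite{CFK15}. The gadget copies a vector of logarithmically many bits, although every $3$-unate subformula of it has a separator of constant size between its two ends.

\paragraph{Tubes.}
A \emph{tube of level $\ell$} connects two vectors $p,q$ of $2^\ell$ variables each. A tube of level $0$ consists of the two clauses expressing $p=q$.

For $\ell\ge1$, a tube has a nonempty \emph{list} $\{a_1,\dots,a_M\}\subseteq\{0,1\}^{2^\ell}$. It is \emph{full} if the list contains all vectors, and tubes of level $0$ count as full. The tube uses vectors $p=p_0,q_0,p_1,q_1,\dots,p_M,q_M=q$ and \emph{control variables} $s_1,\dots,s_{M-1}$. We put $s_0=0$ and $s_M=1$, and simplify the clauses below accordingly.

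For each $j$, the vectors $p_j$ and $q_j$ are connected by two full tubes of level $\ell-1$, one on each half of the positions. For $1\le j\le M$, \emph{gate} $j$ connects $q_{j-1}$ to $p_j$. At every position $i$ it has the \emph{link clauses}
\[
\neg s_{j-1}\vee(q_{j-1,i}=p_{j,i}),\qquad s_j\vee(q_{j-1,i}=p_{j,i}),
\]
each written as two clauses, and the \emph{value clauses}
\[
s_{j-1}\vee\neg s_j\vee(q_{j-1,i}=a_{j,i}),\qquad s_{j-1}\vee\neg s_j\vee(p_{j,i}=a_{j,i}).
\]
All clauses have at most three literals.

Gate $j$ enforces $q_{j-1}=p_j$ for all values of the control variables. If $(s_{j-1},s_j)=(0,1)$, it also forces both vectors to equal $a_j$. This happens for at least one $j$, and it can be made to happen for any single chosen $j$. By induction, values of $p$ and $q$ extend to a model of the tube exactly if they are equal and belong to the list.

The maximum size $z_\ell$ of a tube of level $\ell$ satisfies $z_\ell=O(2^{2^\ell}(z_{\ell-1}+2^\ell))$. Hence $z_\ell=2^{O(2^\ell)}$.

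\paragraph{The reduction.}
Let $k\ge2$, and let $J$ be a graph with $N$ vertices and at least one edge. Encode its vertices by strings of $2^\ell=O(\log N)$ bits. Take vectors $y_1,\dots,y_k$ of $2^\ell$ variables each. For each pair $i<j$, add a \emph{top tube} of level $\ell+1$ from the concatenation $y_iy_j$ to a new vector, its \emph{free end}. Its list consists of the ordered pairs of adjacent vertices of $J$.

The resulting formula $F$ has size polynomial in $N$ and $k$. It is satisfiable if and only if $J$ has a clique of size $k$. It remains to prove the following lemma.

\begin{lemma}
$\utw(F)=O(k^2)$.
\end{lemma}

\begin{proof}
Let $F'$ be a $3$-unate subformula. Choose $\alpha$ so that each variable satisfies at most three clauses of $F'$. In every tube of positive level, select a gate $j$ with $(s_{j-1},s_j)=(0,1)$ under $\alpha$. Each of its link clauses is satisfied by one of these two control variables, so at most six of them belong to $F'$.

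Delete the other link clauses of all selected gates from $\inc(F)$. We bound the treewidth of the remaining graph, which contains $\inc(F')$. The \emph{cut} of a tube of positive level consists of the control variables and the remaining link clauses of its selected gate. The cut of a tube of level $0$ consists of its two clauses. A cut has at most eight vertices and separates the two ends of its tube within that tube.

We distinguish three kinds of \emph{sites}, each with an \emph{apex set}:
\begin{itemize}
\item a vector $y_i$ or a free end, with empty apex set;
\item an unselected gate with its two vectors, whose apex set consists of its control variables;
\item one side of a selected gate, that is, one vector and its value clauses, whose apex set is the cut of the tube.
\end{itemize}
Without its apex set, a site falls into parts of constant size, one for each position. Every tube of level at most $\ell$ runs between two sites and occupies a block of positions at each of them.

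Let $D$ be a site, and let $I$ be a block on which such a tube ends at $D$. At most $k$ tubes end at $D$ on exactly this block. Let $\Gamma(D,I)$ consist of the apex set of $D$, the part of $D$ at the positions $I$, and the portion of each of these tubes from $D$ up to and including its cut. Let $\partial(D,I)$ be the union of the apex set and these cuts. It has at most $8(k+1)$ vertices.

We show by induction on $|I|$ that $\Gamma(D,I)$ has a tree decomposition with bags of size at most $24(k+1)$, one of which contains $\partial(D,I)$. For $|I|=1$ a single bag suffices.

Otherwise let $I_1,I_2$ be the halves of $I$. Walk from $D$ along each of the tubes, visiting its gates up to the near side of the selected one. The visited sites form a subdivided star with center $D$. Give each site $D'$ of this tree the bag
\[
\partial(D,I)\cup\partial(D',I_1)\cup\partial(D',I_2).
\]
The graphs $\Gamma(D',I_b)$ cover all vertices and edges of $\Gamma(D,I)$, and they meet only in their sets $\partial(D',I_b)$. A vertex shared by the graphs of different sites is a control variable or belongs to the cut of a smaller tube. In both cases it is shared by just two consecutive sites. Attaching the decompositions of the graphs $\Gamma(D',I_b)$ to the bag of $D'$ therefore completes the induction.

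Finally, take a root bag containing $\partial(y_i,I)$ for all $i$, where $I$ is the set of all positions of $y_i$. It has size $O(k^2)$. For each top tube, attach a path of bags $\partial(D',I_1)\cup\partial(D',I_2)$. Here $I_1,I_2$ are the two halves of its positions, and $D'$ runs through its sites in order, including both sides of its selected gate and its free end. Attaching the decompositions from the induction gives a tree decomposition of the whole graph.
\end{proof}

\section{Conclusion}

For sparse formulas, polynomial-time model counting does not require a small backdoor, or any global arrangement of backdoor variables. It is enough that every large wall has a killer. For bounded clause length this condition characterizes the formulas that small partial assignments can split, and it marks the boundary of tractability among minor-closed classes.

Two questions remain open. First, our proof needs bounded clause length or bounded degeneracy, and we do not know the complexity of \#SAT for dense formulas of bounded $\utw$. Second, we do not know whether the value $\rho=3$ in Theorem~\ref{thm:count}(a) can be lowered to $2$ or $1$.

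\end{document}
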